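\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Dax}{Dax}
\DeclareMathOperator{\dax}{dax}
\DeclareMathOperator{\Int}{int}

\title[Light bulb tricks by general position]{Light bulb tricks by general position:\\ A short proof for disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

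\begin{document}

\begin{abstract}
Consider two neat disks in a $4$-manifold $M$ whose common boundary has a dual sphere in $\partial M$. Kosanovi\'c and Teichner proved that they are smoothly isotopic exactly when they are homotopic and their relative Dax invariant is zero. We give a short proof of this theorem from general position, isotopy extension and the degree of a map to $\Sph^2$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Homotopic embedded curves in a $4$-manifold are isotopic by general position, but for surfaces this is far from true. Gabai's light bulb theorem (LBT) \cite{Ga1} revealed that spheres with a common framed dual behave almost as well as curves, and Schneiderman and Teichner \cite{ST} identified the only obstruction in that case. For disks Gabai \cite{Ga2} found a finer obstruction, based on work of Dax \cite{Dax}, and Kosanovi\'c and Teichner showed that it is complete. Our main result is a short, self-contained proof of their theorem.

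Let $M$ be a smooth, connected, oriented $4$-manifold with boundary, and put $\pi\coloneqq\pi_1M$. All embeddings and isotopies are smooth. An embedding $K\colon\D^2\hra M$ is \emph{neat} when it is transverse to $\partial M$ with $K^{-1}(\partial M)=\partial\D^2$. A \emph{dual} of a knot $k\colon\Sph^1\hra\partial M$ is a sphere $G\colon\Sph^2\hra\partial M$ that meets $k$ once, transversely.

\begin{theorem}[{\cite[Thm.1.1]{KT1}}]\label{thm:main}
Suppose that $k\colon\Sph^1\hra\partial M$ has a dual, and let $K_0,K_1\colon\D^2\hra M$ be neat embeddings with boundary $k$. Then $K_0$ is isotopic to $K_1$ rel.\ $k$ if and only if $K_0$ is homotopic to $K_1$ rel.\ $k$ and $\Dax(K_0,K_1)=0$.
\end{theorem}

The proof quotes neither an earlier LBT nor Dax's theorem. In the rest of the introduction we define the invariant and describe the two halves of the argument, which are carried out in Sections~\ref{sec:arcs} and~\ref{sec:disks}. Section~\ref{sec:other} says which ideas are borrowed and what has been simplified. We do not revisit the other results of \cite{KT1}, such as the range of $\Dax$ or the group structure on isotopy classes.

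\subsection{The relative Dax invariant}\label{sec:Dax}

We follow \cite{Ga2} and \cite[Sec.1.1, Sec.4.1]{KT1}. Give $\D^2$ coordinates $(t,\theta)\in[0,1]\times[-1,1]$, with the sides $\theta=\pm1$ collapsed to the two poles. The arcs of constant $t$ are the \emph{leaves}, and $t=0,1$ are the left and right semicircles. Let $H_s$, $s\in[0,1]$, be a homotopy rel.\ $k$ from $K_0$ to $K_1$, and $\wt H$ its based lift to the universal cover $\wt M$. Using a collar, we always arrange that homotopies, and deformations between them, send $\Int\D^2$ into $\Int M$.

A \emph{double point} of $H$ is a quadruple $(s,t,a,b)$ with $a<b$ and $H_s(t,a)=H_s(t,b)$. Thus only self-intersections within a single leaf are counted. The \emph{label} of the double point is the element $g\in\pi$ with
\[
   \wt H_s(t,a)=g\cdot\wt H_s(t,b).
\]
In an oriented chart form the difference $D\coloneqq H_s(t,b)-H_s(t,a)$. The double point is \emph{transverse} if the Jacobian determinant of $D$ in the variables $(s,t,b,a)$ is nonzero there, and its \emph{sign} is the sign of this determinant. If all double points are transverse, then
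\[
   \Dax(H)\in\Z[\pi\sm1]
\]
is the signed sum of those labels that differ from $1$.

The coefficient of $g\neq1$ is an intersection number, namely that of the map $(s,t,a,b)\mapsto(\wt H_s(t,a),\wt H_s(t,b))$, defined on the compact domain $\{a\leq b\}$, with the submanifold $\{(gx,x)\}\subseteq\wt M\times\wt M$; compare \cite{Cha}. The boundary of the domain misses this submanifold. On the face $a=b$ this holds because $g\neq1$, and on the other faces because $K_0,K_1,k$ are injective and $\Int\D^2$ stays in $\Int M$. Hence $\Dax(H)$ is defined for every $H$ and is unchanged by deformations rel.\ boundary. It adds under concatenation, changes sign under reversal, and vanishes on isotopies.

Up to deformation, every self-homotopy of $K_0$ is the connected sum of the constant one with a class in $\pi_3M$. The values of $\Dax$ on self-homotopies therefore form a subgroup that is denoted by $\dax(\pi_3M)$. Equivalently, $\dax$ counts the double points in a $2$-sphere of arcs based at a leaf of $K_0$, since inserting that sphere into the constant homotopy realizes the connected sum.

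\begin{lemma}\label{lem:Dax}
The class $\Dax(K_0,K_1)\coloneqq[\Dax(H)]\in\Z[\pi\sm1]/\dax(\pi_3M)$ does not depend on $H$. It is zero if and only if $\Dax(H)=0$ for some $H$.
\end{lemma}
\begin{proof}
One homotopy followed by the reverse of another is a self-homotopy of $K_0$, which proves the first claim. If $\Dax(H)=\Dax(S)$ for a self-homotopy $S$, then the reverse of $S$ followed by $H$ has invariant zero.
\end{proof}

In \cite{KT1} the target is cut down to the subgroup represented by elements fixed under $g\mapsto g^{-1}$. This does not affect whether the invariant vanishes.

\subsection{Cancelling double points in families of arcs}\label{sec:lines}

Let $X$ be a connected oriented $4$-manifold without boundary and $u\colon\R\hra X$ a proper embedding. A \emph{line} is a smooth map $\R\to X$ that is homotopic to $u$ by a compactly supported homotopy. Families of lines, including loops and their homotopies, are smooth and equal to $u$ outside one compact interval. We write $\E$ for the space of embedded lines.

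Fix a lift $\wt u$ to the universal cover $\wt X$. Every line has a unique lift that agrees with $\wt u$ near $\pm\infty$. So for a family $F$ of lines over an oriented $2$-disk, embedded over the boundary, we can define double points, labels, signs and $\Dax(F)\in\Z[\pi_1X\sm1]$ as above. The first half of the proof is a direct argument for the following fact, which is the injectivity statement in Dax's theorem for arcs.

\begin{prop}\label{prop:arcs}
If $\Dax(F)=0$, then the boundary loop of $F$ is null homotopic in $\E$.
\end{prop}

\subsection{Isotopies from families of arcs}

Collapsing the parallel copies of $G$ to points turns $M$ into a manifold $X$ as above, and $H_s$ into a homotopy $J_s$ of half-disks with edge $u$. In the second half we slide $J_s$ into itself by a flow $\phi$ of the domain, and carry the result back by a flow $\psi$ of $X$ that runs along $J_0$:
\begin{equation}\label{eq:slide}
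   J_{s,\tau}\coloneqq\psi_{-\tau}\circ J_s\circ\phi_\tau.
\end{equation}
For $s=1$ this is already an isotopy from $J_1$ to $J_0$, except that the edge moves. The edges of all the $J_{s,\tau}$ form a square of lines with the same double points as $H$, so Proposition~\ref{prop:arcs} lets us hold the edge still. On returning to $M$, the boundary of the disk sweeps out some multiple of $G$, and this multiple is zero because $K_0$ and $K_1$ are homologous.

\tableofcontents

\section{Relations to other work}\label{sec:other}

\subsection{Earlier proofs}

The arguments in \cite{Ga1,ST,Ga2,Sch} follow a regular homotopy through finger and Whitney moves, and rearrange the resulting tubes or Whitney disks. They classify spheres, and for disks they give the simply connected case and normal forms. The proof of Theorem~\ref{thm:main} in \cite{KT1}, which also recovers the results for spheres, passes instead from disks to half-disks and then to loops of arcs. We keep that route. It rests on Cerf's half-disk trick \cite[Appendix]{Cerf}, applied to $\Sph^2\times\D^2$ by Budney and Gabai \cite{BG}, and on Gabai's idea of reading a disk as a loop of arcs \cite{Ga2}. We replace each of its three main ingredients.

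\begin{enumerate}
\item The space level LBT \cite[Thm.B]{KT2} uses fibrations of embedding spaces of manifolds with corners to deloop the space of disks by a space of thickened arcs. In its place we use formula \eqref{eq:slide}, which is Cerf's contraction written as an Alexander trick, and one isotopy extension.

\item The thickening contributes a copy of $\Z$, which is split off in \cite[Sec.5]{KT2} and \cite[Sec.5.2]{KT1} by means of frame bundles, Euler numbers and a spin$^c$ structure. We never thicken the arcs, and the equation \eqref{eq:degree} in $H_2$ disposes of this integer.

\item Dax's bordism description of relative homotopy groups \cite{Dax} is made explicit in \cite[Sec.4]{KT2}, with the help of immersion theory and a realization map. In its place we use the three lemmas of Section~\ref{sec:arcs}.
\end{enumerate}

The closest predecessor of Section~\ref{sec:arcs} is Gabai's geometric proof of Dax's theorem for arcs \cite[Thm.3.7]{Ga2}, which writes a loop as a product of commuting spinnings in the sense of Budney. The plan of assigning one loop to each double point and cancelling these loops, with the trivial label contributing nothing, is due to Dax and Gabai. We do not normalize the loops as spinnings of a base arc. We keep them as conjugacy classes of meridians of the singular arcs, in the spirit of Vassiliev \cite{Va}, and show directly that they are central. Centrality was deduced from Dax's theorem in \cite[Sec.3.2]{KT1}, and the device of disjoint supports is also used there. The cusp in Lemma~\ref{lem:trivial} is Whitney's \cite{Wh}. See \cite{Ko} for a recent survey, and \cite{LXZ,Cha} for Dax's theorem in the topological category.

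\subsection{Inputs from differential topology}\label{sec:inputs}

Besides the uniqueness of collars and of oriented charts up to isotopy, and the classification of maps $\Sph^2\to\Sph^2$ by degree, we need two textbook facts \cite{GG,Hi}.

\emph{General position.} In a generic $n$-parameter family of curves in a $4$-manifold the double points are transverse and form a set of dimension $n-2$. Zeros of the velocity, double points with parallel tangents, and curves with more than one double point occur only for $n\geq3$. A generic map of a surface misses a given arc. The required perturbations can be taken relative to a closed set near which none is needed.

\emph{Isotopy extension.} Let $E_{s,\tau}$ be a family of embedded lines over a rectangle $[0,1]\times[0,T]$, equal to $u$ on the three sides $s=0$, $\tau=0$ and $\tau=T$. Then $E_{s,\tau}=\Psi_{s,\tau}\circ u$ for a smooth family of diffeomorphisms $\Psi_{s,\tau}$ of $X$, with common compact support, that is the identity on those sides. As in the case without the parameter $\tau$, one extends $\partial_sE$ to a vector field and integrates in $s$.

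\subsubsection*{Notation}
We fix a unit vector $e\in\Sph^2\subseteq\R^3$ and a smooth even function $\beta\colon\R\to[0,1]$ that has support in $(-1,1)$ and equals $1$ near $0$.

\section{Spaces of embedded and nodal lines}\label{sec:arcs}

In this section $X$ and $u$ are as in Section~\ref{sec:lines}, and no dual sphere is involved. By general position $\E$ is connected, so a free loop in $\E$ determines a conjugacy class in $\pi_1\E$.

\subsection{Crossings and their meridians}

A line is \emph{nodal} if it is an immersion with exactly one double point $a<b$, the \emph{node}, and the two tangent vectors there are linearly independent. Around the node there is then an \emph{adapted chart}: an oriented chart with values in $\R\times\R\times\C$ that meets the line only in the two branches
\[
   a+x\mapsto(x,0,0)\qquad\text{and}\qquad b+y\mapsto(0,y,0).
\]

\begin{defn}\label{def:crossing}
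A \emph{crossing} is a family of lines $F_z$, for $z$ near $0\in\C$, such that $F_0$ is nodal and its node is a transverse double point of the family. Its \emph{meridian} is the conjugacy class in $\pi_1\E$ of the loop $F|_{|z|=\varepsilon}$, for small $\varepsilon>0$.
\end{defn}

This makes sense because $F_z$ is embedded for small $z\neq0$: the node is an isolated double point by the inverse function theorem, and no other singularities appear by compactness. For the same reason one $\varepsilon$ serves for a whole smooth path of crossings, so the meridian is constant along such a path. Replacing $z$ by $\bar z$ reverses the sign of a crossing and inverts its meridian.

\begin{lemma}\label{lem:label}
Two crossings with the same sign and the same label have the same meridian.
\end{lemma}
\begin{proof}
We join the crossings $F'$ and $F$ by a path of crossings. Composing $F'$ with a compactly supported isotopy of $\R$ or of $X$ gives such a path. So we may assume that both nodes have the same parameters $a<b$. Next, drag an adapted chart of $F'_0$ onto one of $F_0$, along the projection of a path in $\wt X$ from $\wt F'_0(a)$ to $\wt F_0(a)$. Then $\wt F'_0$ and $\wt F_0$ agree near $a$, and also near $b$ since the labels are equal. They agree near $\pm\infty$ by definition.

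As $\wt X$ is simply connected, $F'_0$ is homotopic to $F_0$ relative to neighborhoods of $a$, $b$ and $\pm\infty$. By general position this one-parameter family can be chosen with no singularities besides the stationary node. It then extends to an isotopy of $X$ that is fixed near the node. Hence we may assume $F'_0=F_0$.

In an adapted chart, let $A\colon\C\to\C$ be the real derivative at $z=0$ of the $\C$-component of $F_z(b)-F_z(a)$. Transversality says that $A$ is invertible, and the sign of the crossing is that of $\det A$. Define $A'$ in the same way for $F'$. Since the signs agree and $GL_2^+(\R)$ is connected, a path of linear changes of the parameter $z$ achieves $A'=A$. Finally, for small $z$ join $F'_z(\theta)$ to $F_z(\theta)$ by the short geodesic of some Riemannian metric. This interpolates linearly between the $z$-derivatives at $z=0$. So all intermediate families have the same nodal line and the same $A$, and are crossings.
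\end{proof}

\begin{lemma}\label{lem:trivial}
The meridian of a crossing with label $1$ is trivial.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:label} one example is enough. Change $u$ within a ball to an injective line that is immersed away from $\theta=0$, and that meets some chart with values in $\R\times\R^3$ exactly in the cusp $(\theta^2,\theta^3e)$, $|\theta|<1$. For $v\in\R^3$ on the sphere $|v|=\varepsilon$, with $\varepsilon$ small, replace the cusp by
\[
   \theta\mapsto\big(\theta^2,\ \theta^3e+\theta\beta(\theta)v\big).
\]
All these lines are immersed. A double point requires $a=-b$ and $b^2e+\beta(b)v=0$, whose only solution is $v=-\varepsilon e$, $b=\sqrt\varepsilon$. There the tangents $(\pm2b,2\varepsilon e)$ span $\R\times\R e$, and varying $v$ in the sphere moves the difference of the two points with derivative $2b\cdot\mathrm{Id}$ on $e^\perp$. So this is a crossing. Its label is $1$ because the loop at the node lies in a ball. Its meridian bounds the rest of the sphere, which is a disk in $\E$.
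\end{proof}

\subsection{Centrality and cancellation}

The point of the next lemma is that a meridian can be performed near a $1$-dimensional set, whereas an arbitrary loop of lines sweeps out only a surface.

\begin{lemma}\label{lem:central}
Every meridian is central in $\pi_1\E$.
\end{lemma}
\begin{proof}
Take a nodal line with the given label, and rescale a relatively compact adapted chart to have image $(-1,1)^2\times\C$. If $f\colon(-1,1)\to\C$ has compact support and $f(0)\neq0$, then replacing the second branch by the graph $(0,y,f(y))$ gives an embedded line. The functions $f=\beta z$ define a crossing. By Lemma~\ref{lem:label} it suffices to treat its meridian, which is represented by the loop $|z|=1$. This loop is based at the line $\alpha$ given by $f=\beta$, and it is the case $\delta=1$ of the based loops
\[
   \mu_\delta\colon\quad f(y)=\beta(y)+\beta(y/\delta)\,(\cos\omega+i\delta\sin\omega-1),\qquad\omega\in[0,2\pi].
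\]
These are homotopic to each other for $0<\delta\leq1$, since $f(0)$ is never zero. As $\delta\to0$, the moving part $|y|\leq\delta$ of $\mu_\delta$ stays in an arbitrarily small neighborhood of the segment $w\coloneqq\{(0,0)\}\times[-1,1]$.

Let $\gamma$ be any loop in $\E$ based at $\alpha$, and $C\subseteq\R$ a compact interval outside which it is constant. Choose a compactly supported flow $\phi$ on $\R$ that carries $C$ off the preimage of the chart under $\alpha$. Extend it to a compactly supported flow $\psi$ on $X$, so that $\psi_\tau\circ\alpha=\alpha\circ\phi_\tau$. The loops $\psi_\tau\circ\gamma\circ\phi_{-\tau}$ are all based at $\alpha$, so we may assume that $\alpha(C)$ misses the chart.

Since $2+1<4$, after a small perturbation of $\gamma$ in the interior of $C$, rel.\ basepoint, the compact set $\gamma(\Sph^1\times C)$ misses $w$. For small $\delta$ it then misses the moving part of $\mu_\delta$. Running $\gamma$ on $C$ and, independently, $\mu_\delta$ outside $C$ gives a map $\Sph^1\times\Sph^1\to\E$. Hence $\gamma$ and $\mu_\delta$ commute.
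\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arcs}]
Perturb $F$ rel.\ boundary so that all its lines are embedded, except at finitely many crossings. Removing small disks around these shows that the boundary loop is a product of representatives of their meridians. By Lemmas~\ref{lem:label} and~\ref{lem:central}, a crossing with label $g$ and sign $\pm1$ contributes $m_g^{\pm1}$, for a central element $m_g\in\pi_1\E$ that depends only on $g$. The product is therefore $\prod_g m_g^{n_g}$, where $n_g$ is the signed number of crossings with label $g$. Now $n_g=0$ for $g\neq1$ by hypothesis, and $m_1=1$ by Lemma~\ref{lem:trivial}.
\end{proof}

\section{Disks with a dual sphere}\label{sec:disks}

Let $G$ be a dual of $k$, and let $H$ be a homotopy rel.\ $k$ between neat disks $K_0$ and $K_1$. Until Section~\ref{sec:main-proof} we assume that $H$ is smooth, that its double points are transverse, and that $H_s=K_0$ on a fixed neighborhood of $\partial\D^2$ for all $s$.

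\subsection{From neat disks to half-disks}\label{sec:collapse}

Choose a bicollar $\Sph^2\times[-1,1]$ of $G$ in $\partial M$ that meets $k$ exactly in the arc $\{e\}\times[-1,1]$. Slide and stretch the bicollar along $k$ until this arc is the left semicircle, parametrized by $\theta$. Only $G$ and its bicollar are moved, not the disks.

Rescaling $t\in[0,1)$ and $\theta\in(-1,1)$ separately, we identify the complement of the closed right semicircle in $\D^2$ with
\[
   \HH\coloneqq[0,\infty)\times\R,
\]
and the open bicollar with $\Sph^2\times\R$. Then $k(0,\theta)=(e,\theta)$. A collar of $\partial M$ provides coordinates $(x,\theta,r)\in\Sph^2\times\R\times[0,\infty)$ on an open subset of $M$. Let
\[
   q\colon\ \Int M\cup(\Sph^2\times\R)\longrightarrow X
\]
be the quotient map that collapses each boundary sphere $\Sph^2\times\{\theta\}$ to a point $u(\theta)$. With the chart $(rx,\theta)\in\R^3\times\R$ around $u$, the space $X$ is an oriented $4$-manifold without boundary, and $u\colon\R\hra X$ is a proper embedding. The map $q$ is smooth and proper, and identifies $\Int M$ with $X\sm u$. As $u$ has codimension $3$, we have $\pi_1X=\pi$. This collapse plays the role of the $3$-handle attached along $G$ in \cite{KT1}.

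Put $J_s\coloneqq q\circ H_s|_\HH$. The maps $J_0$ and $J_1$ are proper embeddings; they are immersions along $t=0$ because neatness gives $\partial_tr>0$ there. By a \emph{half-disk} we mean an embedding $J\colon\HH\hra X$ that equals $J_0$ outside a compact set, and in an isotopy this set is the same for all times. The \emph{edge} of a map $J\colon\HH\to X$ is $\theta\mapsto J(0,\theta)$. Every $J_s$ has edge $u$.

\subsection{An isotopy of half-disks}

\begin{prop}\label{prop:half}
If $\Dax(H)=0$, then $J_1$ is isotopic to $J_0$ through half-disks with edge $u$.
\end{prop}
\begin{proof}
All $J_s$ equal $J_0$ outside a compact set $Q_0\subseteq\HH$. Since $J_0$ is proper, some box $Q\coloneqq[0,T)\times(-T,T)$ contains both $Q_0$ and $J_0^{-1}\big(\bigcup_sJ_s(Q_0)\big)$. Then no point outside $Q$ takes part in a self-intersection of any $J_s$.

Let $\chi\colon\HH\to[0,1]$ be smooth, compactly supported and equal to $1$ on $Q$. The forward flow of $\chi\partial_t$ consists of embeddings $\phi_\tau\colon\HH\hra\HH$, $\tau\geq0$. Extend $dJ_0(\chi\partial_t)$ to a compactly supported vector field on $X$. Its flow $\psi$ satisfies $\psi_\tau\circ J_0=J_0\circ\phi_\tau$ for $\tau\geq0$. As announced in \eqref{eq:slide}, put
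\[
   J_{s,\tau}\coloneqq\psi_{-\tau}\circ J_s\circ\phi_\tau,\qquad(s,\tau)\in[0,1]\times[0,T].
\]
Then $J_{s,0}=J_s$ and $J_{0,\tau}=J_0$. Moreover, $J_{s,\tau}(p)=J_0(p)$ whenever $\phi_\tau(p)\notin Q$. This is the case for all $p\notin Q$, and for all $p\in\HH$ if $\tau=T$. In particular, $J_{1,\tau}$ is an isotopy of half-disks from $J_1$ to $J_0$.

Let $F_{s,\tau}$ be the edge of $J_{s,\tau}$. This family of lines equals $u$ on the sides $s=0$, $\tau=0$, $\tau=T$, and is embedded on the side $s=1$. Parameters with $|\theta|\geq T$ occur in no double point, while
\[
   F_{s,\tau}(\theta)=\psi_{-\tau}\big(J_s(\tau,\theta)\big)\qquad\text{for }|\theta|<T.
\]
So $F$ and $H$ have the same double points. The labels agree because $\psi$ lifts to a flow on $\wt X$ that commutes with deck transformations. The signs agree because at a double point the derivative of the difference $D$ is only composed with $d\psi_{-\tau}$, which preserves orientation. Hence $\Dax(F)=\Dax(H)=0$.

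By Proposition~\ref{prop:arcs} there is a family $E_{s,\tau}$ of embedded lines that agrees with $F$ on the boundary of the rectangle. Write $E_{s,\tau}=\Psi_{s,\tau}\circ u$ by isotopy extension, as in Section~\ref{sec:inputs}. Then
\[
   L_\tau\coloneqq\Psi_{1,\tau}^{-1}\circ J_{1,\tau}
\]
is an isotopy of half-disks from $J_1$ to $J_0$, and its edge is $\Psi_{1,\tau}^{-1}\circ E_{1,\tau}=u$.
\end{proof}

\subsection{Returning to neat disks}

\begin{prop}\label{prop:neat}
If $J_1$ is isotopic to $J_0$ through half-disks with edge $u$, then $K_1$ is isotopic to $K_0$ rel.\ $k$.
\end{prop}
\begin{proof}
Let $L_\tau$, $\tau\in[0,T]$, be the isotopy. Being injective, $L_\tau$ sends $\Int\HH$ into $X\sm u=\Int M$. Near the edge we can write $L_\tau=(t\,y,h)\in\R^3\times\R$ for smooth functions $y,h$ of $(\tau,t,\theta)$. Here $y\neq0$ even for $t=0$, because $L_\tau$ is an immersion. In the coordinates $(x,\theta,r)$ on $M$ this map reads
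\[
   \big(y/|y|,\ h,\ t\,|y|\big),
\]
which is smooth up to $t=0$ and transverse to $\partial M$. Extending by $K_0$ over the right semicircle, we get an isotopy of neat embeddings $N_\tau\colon\D^2\hra M$ from $K_1$ to $K_0$. Their boundaries equal $k$ on the right semicircle, and on the left one they are graphs
\[
   N_\tau(0,\theta)=\big(n(\tau,\theta),\theta\big)\in\Sph^2\times\R.
\]
The map $n\colon[0,T]\times\R\to\Sph^2$ equals $e$ for $\tau\in\{0,T\}$ and for large $|\theta|$, so it has a degree $d\in\Z$. Taking the boundary of the $3$-chain $N\colon[0,T]\times\D^2\to M$ gives
\begin{equation}\label{eq:degree}
   [K_0]-[K_1]=\pm d\,[G]\quad\text{in }H_2(M,k).
\end{equation}
The left side vanishes thanks to the homotopy $H$. Since $H_2(k)=0$, it follows that $d\,[G]=0$ in $H_2(M)$. But $G$ has intersection number $\pm1$ with $K_0$, so $d=0$.

Consequently there is a smooth homotopy $n_r$ from $n_0=n$ to the constant map $n_r=e$, $r\geq1$, that is stationary for $\tau\in\{0,T\}$ and for large $|\theta|$. Lift it to the bundle $SO(3)\to\Sph^2$, $R\mapsto Re$, by parallel transport in $r$, starting from the identity at $r=1$. This gives rotations $R(\tau,\theta,r)$ with $R(\tau,\theta,0)e=n(\tau,\theta)$ that are trivial for $r\geq1$, for $\tau\in\{0,T\}$ and for large $|\theta|$. The diffeomorphisms
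\[
   \rho_\tau(x,\theta,r)\coloneqq\big(R(\tau,\theta,r)x,\ \theta,\ r\big)
\]
extend to $M$ by the identity, and $\rho_\tau^{-1}\circ N_\tau$ is an isotopy from $K_1$ to $K_0$ through neat embeddings with boundary $k$.
\end{proof}

\subsection{Main proof}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An isotopy rel.\ $k$ is a homotopy without double points, so the two conditions are necessary.

Conversely, if they hold then Lemma~\ref{lem:Dax} provides a homotopy $H$ with $\Dax(H)=0$. By the uniqueness of collars, an isotopy rel.\ $k$ makes $K_1$ agree with $K_0$ near $\partial\D^2$, and we append this isotopy to $H$. We then deform $H$ rel.\ boundary to be stationary near $\partial\D^2$ and smooth, with transverse double points. Neither step changes $\Dax(H)$. Propositions~\ref{prop:half} and~\ref{prop:neat} now show that $K_0$ and $K_1$ are isotopic rel.\ $k$.
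\end{proof}

\section*{Table of notation}

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|c}
Symbol & Meaning & Defined in\\\hline
$\Dax(H)$, $\Dax(F)$ & signed sum of nontrivial labels & Sec.~\ref{sec:Dax}, \ref{sec:lines}\\
$\dax(\pi_3M)$ & values of $\Dax$ on self-homotopies & Sec.~\ref{sec:Dax}\\
$\Dax(K_0,K_1)$ & relative Dax invariant & Lem.~\ref{lem:Dax}\\
$\E$ & embedded lines in $X$ with the ends of $u$ & Sec.~\ref{sec:lines}\\
$q$ & collapse of the parallel copies of $G$ onto $u$ & Sec.~\ref{sec:collapse}\\
$J_s\colon\HH\to X$ & the homotopy $H_s$ after the collapse & Sec.~\ref{sec:collapse}\\\hline
\end{tabular}
\end{center}

\end{document}
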